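\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Disconnected 2-factors in regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em Classification:} 05C70, 05C45}

\begin{abstract}
We prove that every $4$-regular graph of even order has a disconnected
$2$-factor. This is the even order case of the conjecture of Abreu, Aldred,
Funk, Jackson, Labbate and Sheehan that $K_5$ is the only $4$-regular graph
whose $2$-factors are all Hamilton circuits. For odd order we prove the
conjecture for planar graphs and for claw-free graphs.
\end{abstract}

\maketitle

\section{Introduction}

All graphs are finite, simple and non-null, unless we say otherwise. The
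{\em order} of a graph is its number of vertices. A {\em $2$-factor} is a
spanning $2$-regular subgraph, and we identify it with its edge set. A graph is
{\em $2$-factor Hamiltonian} if it has a $2$-factor and each of its $2$-factors
is connected, that is, a Hamilton circuit. Examples are the circuits, $K_4$,
$K_{3,3}$, the Heawood graph and $K_5$. Among these only $K_5$ has degree greater
than three, and in 2004 Abreu, Aldred, Funk, Jackson, Labbate and
Sheehan~\cite{AAFJLS} conjectured that it is the only $2$-factor Hamiltonian
$4$-regular graph; see also \cite[Conjecture~4.10]{LR}. The bipartite case had
been proved by Funk, Jackson, Labbate and Sheehan~\cite{FJLS}. A regular
bipartite graph of positive degree has even order, and our main result says that
even order is all that is needed.

\begin{theorem}\label{main}
For $k\ge4$, no $k$-regular graph of even order is $2$-factor Hamiltonian.
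\end{theorem}

The graph $K_4$ shows that the bound on $k$ cannot be lowered, and $K_5$ shows
that the parity hypothesis cannot be dropped. When $k$ is odd the order is
automatically even. The substance of the theorem is the case $k=4$, from which
the other cases follow by deleting edges.

We do not prove the whole conjecture: for odd order it remains open in general.
We do determine how far from bipartite a counterexample with a triangle can be,
and this gives the following. A graph is {\em claw-free} if no vertex has three
pairwise non-adjacent neighbors.

\begin{theorem}\label{second}
Let $G$ be a $2$-factor Hamiltonian $4$-regular graph other than $K_5$. Then $G$
is neither planar nor claw-free.
\end{theorem}

The proof of Theorem~\ref{main} is by counting. We count in two ways the
partitions of a $4$-regular graph into two directed $2$-factors. If the graph is
$2$-factor Hamiltonian and has even order, then a comparison of signs of
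permutations shows that it has at least as many $2$-factors as Eulerian
orientations. By a theorem of Borb\'enyi and Csikv\'ari~\cite{BC} this happens only
for bipartite graphs.

Section~\ref{sec-related} describes earlier work. In
Section~\ref{sec-transitions} we compare $2$-factors with Eulerian orientations,
and Section~\ref{sec-directed} contains the proof of Theorem~\ref{main}.
Theorem~\ref{second} is proved in Section~\ref{sec-triangles}.
Section~\ref{sec-remarks} discusses the case that is left.

\section{Related results}\label{sec-related}

We begin with the theorem of Funk, Jackson, Labbate and Sheehan~\cite{FJLS},
which Theorem~\ref{main} both uses and extends.

\begin{theorem}\label{bipartite}
For $k\ge4$, no $k$-regular bipartite graph is $2$-factor Hamiltonian.
\end{theorem}

Its proof compares the signs of perfect matchings, and rests on McCuaig's
description~\cite{McC} of the $3$-connected cubic bipartite graphs in which all
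perfect matchings have the same sign. It was also conjectured in~\cite{FJLS} that
every $2$-factor Hamiltonian cubic bipartite graph is built from $K_{3,3}$ and the
Heawood graph by star products. Gorsky, Johanni and Wiederrecht~\cite{GJW} treated
the Pfaffian case, and Hao, Liu, Luo and Zha~\cite{HLLZ} have recently given a
proof in general.

For graphs that need not be bipartite, it is shown in~\cite{AAFJLS} that a
regular graph of even degree at least eight has two non-isomorphic $2$-factors.
Abreu, Labbate and Sheehan~\cite{ALS} showed that the two can be chosen so that
their numbers of circuits have different parity. These results come from
corresponding statements about digraphs. Our use of directed $2$-factors and their
signs is taken from this line of work. What we add is a count over all Eulerian
orientations at once.

For planar graphs there is the following theorem of Diwan~\cite{Diwan}.

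\begin{theorem}\label{diwan}
The only $2$-factor Hamiltonian planar cubic graph is $K_4$.
\end{theorem}

With our results it gives a complete answer in the plane.

\begin{corollary}
The $2$-factor Hamiltonian regular planar graphs are the circuits and $K_4$.
\end{corollary}

\begin{proof}
Such a graph has degree $2$, $3$, $4$ or $5$. Degree $2$ gives a circuit, and degree
$3$ gives $K_4$ by Theorem~\ref{diwan}. Theorem~\ref{second} excludes degree $4$,
because $K_5$ is not planar. Theorem~\ref{main} excludes degree $5$.
\end{proof}

\section{Transitions}\label{sec-transitions}

Let $G$ be a $4$-regular graph of order $n$. An orientation of $G$ is
{\em Eulerian} if every vertex is the head of exactly two edges. We write
$\varepsilon(G)$ for the number of Eulerian orientations of $G$, and $h(G)$ for the
number of its $2$-factors. The next proposition is a special case of a theorem of
Borb\'enyi and Csikv\'ari~\cite{BC}. We include a short proof, based on the
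classical expansion of $\varepsilon(G)$ over transition systems (see~\cite{LV}).

\begin{proposition}\label{compare}
If $G$ is a $4$-regular graph that is not bipartite, then $\varepsilon(G)>h(G)$.
\end{proposition}

\begin{proof}
A {\em transition system} $\mathcal T$ divides the four edges at each vertex into
two pairs, called the {\em transitions} at that vertex. By following the
transitions we partition $E(G)$ into closed trails. Let $t(\mathcal T)$ be their
number, and call $\mathcal T$ {\em even} if all of them have even length.

Say that an orientation {\em agrees} with $\mathcal T$ if, for every vertex $v$,
each transition at $v$ contains exactly one edge with head $v$. Such an orientation
is Eulerian, and it is obtained by choosing a direction for each trail. Hence
$2^{t(\mathcal T)}$ orientations agree with $\mathcal T$. An Eulerian orientation
agrees with exactly $2^n$ transition systems, since at each vertex there are two
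ways to pair the entering edges with the leaving edges. Therefore
\begin{equation}\label{eq-eps}
2^n\varepsilon(G)=\sum_{\mathcal T}2^{t(\mathcal T)}.
\end{equation}

Say that a set $F\subseteq E(G)$ {\em agrees} with $\mathcal T$ if it contains
exactly one edge of every transition. Such a set is a $2$-factor, and it consists
of alternate edges of each trail. Hence $2^{t(\mathcal T)}$ sets agree with
$\mathcal T$ if $\mathcal T$ is even, and none otherwise. Every $2$-factor agrees
with exactly $2^n$ transition systems, and so
\begin{equation}\label{eq-h}
2^nh(G)=\sum_{\mathcal T\text{ even}}2^{t(\mathcal T)}.
\end{equation}

Let $C$ be an odd circuit of $G$, and choose $\mathcal T$ so that at each vertex of
$C$ the two edges of $C$ form a transition. Then $C$ is one of the trails of
$\mathcal T$. Thus $\mathcal T$ contributes to \eqref{eq-eps} but not to
\eqref{eq-h}, and the proposition follows.
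\end{proof}

\section{Directed 2-factors}\label{sec-directed}

Again let $G$ be a $4$-regular graph of order $n$. If $F$ is a $2$-factor of $G$,
then so is $\overline F:=E(G)-F$. We denote by $c(F)$ the number of circuits of
$F$. A {\em frame} is a pair $(F,D)$, where $F$ is a $2$-factor and $D$ is an
orientation of $G$ in which all circuits of $F$ and of $\overline F$ are directed.
The orientation in a frame is Eulerian. Since the circuits can be directed
independently, each $2$-factor $F$ belongs to exactly $2^{c(F)+c(\overline F)}$
frames.

For an Eulerian orientation $D$ we define a bipartite graph $B(D)$. It has two
vertices $v^+$ and $v^-$ for each $v\in V(G)$, and an edge $u^+v^-$ for each edge of
$D$ with tail $u$ and head $v$. We identify the edges of $B(D)$ with those of $G$.
The graph $B(D)$ is $2$-regular, and hence is a disjoint union of even circuits.
Let $a(D)\ge1$ be their number.

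\begin{lemma}\label{frames}
Every Eulerian orientation $D$ belongs to exactly $2^{a(D)}$ frames.
\end{lemma}

\begin{proof}
The pair $(F,D)$ is a frame if and only if every vertex is the head of exactly one
edge of $F$ and the tail of exactly one edge of $F$; that is, if and only if $F$ is
a perfect matching of $B(D)$. Each component of $B(D)$ has two perfect matchings.
\end{proof}

\begin{lemma}\label{parity}
If $(F,D)$ is a frame, then $a(D)\equiv n+c(F)+c(\overline F)\pmod 2$.
\end{lemma}

\begin{proof}
For $v\in V(G)$ let $\rho(v)$ be the head of the edge of $F$ with tail $v$, and let
$\beta(v)$ be the head of the edge of $\overline F$ with tail $v$. Then $\rho$ and
$\beta$ are permutations of $V(G)$, with $c(F)$ and $c(\overline F)$ cycles
respectively. In $B(D)$, if we leave $v^+$ along its edge of $F$ and continue along
an edge of $\overline F$, we arrive at $w^+$, where $w=\beta^{-1}\rho(v)$. So the
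permutation $\beta^{-1}\rho$ has $a(D)$ cycles. A permutation of $V(G)$ with $j$
cycles has sign $(-1)^{n-j}$, and hence
\[
(-1)^{n-a(D)}=(-1)^{n-c(F)}(-1)^{n-c(\overline F)}.\qedhere
\]
\end{proof}

The two lemmas give a lower bound on a weighted count of the $2$-factors that do
not belong to a Hamilton decomposition.

\begin{proposition}\label{count}
Let $G$ be a $4$-regular graph of even order, and let $\mathcal N$ be the set of
$2$-factors $F$ of $G$ such that $F$ or $\overline F$ is disconnected. Then
\[
\sum_{F\in\mathcal N}\bigl(2^{c(F)+c(\overline F)-1}-1\bigr)\ \ge\ \varepsilon(G)-h(G).
\]
\end{proposition}

\begin{proof}
Give each frame $(F,D)$ the weight $2^{-a(D)}$. By Lemma~\ref{frames} the total
weight of all frames is $\varepsilon(G)$.

Let $F$ be a $2$-factor that is not in $\mathcal N$. Then $c(F)=c(\overline F)=1$,
and $F$ belongs to four frames. For each such frame $(F,D)$ the number $a(D)$ is
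even by Lemma~\ref{parity}, and hence at least two. Thus these four frames have
total weight at most one. If $F\in\mathcal N$, then $F$ belongs to
$2^{c(F)+c(\overline F)}$ frames, each of weight at most $1/2$. Summing over all
$2$-factors we obtain
\[
\varepsilon(G)\le h(G)-|\mathcal N|+\sum_{F\in\mathcal N}2^{c(F)+c(\overline F)-1},
\]
which is the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $G$ is a $2$-factor Hamiltonian $k$-regular graph of even order, where
$k\ge4$. Assume first that $k=4$. The set $\mathcal N$ of Proposition~\ref{count} is
empty, and so $\varepsilon(G)\le h(G)$. By Proposition~\ref{compare} the graph $G$
is bipartite, contrary to Theorem~\ref{bipartite}.

Now let $k>4$. Since $G$ has a Hamilton circuit of even length, it has a perfect
matching. Deleting this matching if $k$ is odd, we obtain a spanning regular
subgraph of even degree at least four. By Petersen's theorem~\cite{Petersen} every
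regular graph of positive even degree is an edge-disjoint union of $2$-factors.
The union of two of these is a spanning $4$-regular subgraph $G'$ of $G$. Every
$2$-factor of $G'$ is a $2$-factor of $G$. Hence $G'$ is $2$-factor Hamiltonian,
which we have just shown to be impossible.
\end{proof}

\section{Triangles}\label{sec-triangles}

For disjoint sets $X,Y$ of vertices of a graph $G$, let $e(X)$ be the number of
edges with both ends in $X$, let $e(X,Y)$ be the number of edges between $X$ and
$Y$, and let $d(X):=e(X,V(G)-X)$. We will use Tutte's criterion~\cite{Tutte} for
the existence of a $2$-factor, in the following form.

\begin{theorem}\label{tutte}
If a graph $H$ has no $2$-factor, then there are disjoint sets $A,B\subseteq V(H)$
such that
\[
2|B|-2|A|+\sum_{v\in A}\deg_{H-B}(v)-q\le-2,
\]
where $q$ is the number of components $K$ of $H-(A\cup B)$ with $e(K,A)$ odd.
\end{theorem}

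For an induced subgraph of a $4$-regular graph the criterion can be written in
terms of edge counts alone.

\begin{lemma}\label{barrier}
Let $G$ be $4$-regular, and let $Z$ be a proper subset of $V(G)$ such that $G-Z$ has
no $2$-factor. Then $V(G)-Z$ is the union of disjoint sets $A,B,U$ such that
\begin{equation}\label{eq-barrier}
2e(A)+2e(B)+2e(B,Z)+\sum_K w(K)\le d(Z)-4.
\end{equation}
Here $K$ ranges over the vertex sets of the components of $G[U]$, and $w(K)$ equals
$d(K)-2$ if $e(K,A)$ is odd and $d(K)$ otherwise.
\end{lemma}

\begin{proof}
Let $A,B,q$ be given by Theorem~\ref{tutte} for $H=G-Z$, and let
$U=V(H)-(A\cup B)$. Doubling the inequality of that theorem gives
\[
4|B|-4|A|+4e(A)+2e(A,U)-2q\le-4.
\]
Summing degrees in $G$ over $B$ and over $A$, we find that
\[
4|B|-4|A|=2e(B)+e(B,U)+e(B,Z)-2e(A)-e(A,U)-e(A,Z).
\]
We substitute this, and then use $e(A,Z)=d(Z)-e(B,Z)-e(U,Z)$. The result is
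\[
2e(A)+2e(B)+2e(B,Z)+d(U)-2q\le d(Z)-4.
\]
Since $d(U)-2q=\sum_Kw(K)$, the lemma follows.
\end{proof}

For the rest of this section let $G$ be a $2$-factor Hamiltonian $4$-regular graph.
It is the union of two edge-disjoint Hamilton circuits, and so $d(X)\ge4$ for every
non-empty proper subset $X$ of $V(G)$. In particular, if $Z\ne\emptyset$ in
Lemma~\ref{barrier}, then every term $w(K)$ is at least two.

\begin{lemma}\label{fourcut}
Let $X\subseteq V(G)$ be such that $d(X)=4$ and $G-X$ is not bipartite. Then $X$ is
the union of two disjoint independent sets $X',X''$ such that all four edges
leaving $X$ have an end in $X'$.
\end{lemma}

\begin{proof}
If $d(Z)=4$ in Lemma~\ref{barrier}, then \eqref{eq-barrier} forces $U=\emptyset$
and $e(A)=e(B)=e(B,Z)=0$, and in particular $G-Z$ is bipartite. Taking $Z=X$ we
deduce that $G-X$ has a $2$-factor. Consequently $G[X]$ has none, for otherwise $G$
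would have a disconnected $2$-factor. We may therefore take $Z=V(G)-X$, and the sets
$X'=A$ and $X''=B$ are as required.
\end{proof}

\begin{proposition}\label{triangle}
If $T$ is a triangle of $G$, then $G$ can be made bipartite by deleting the edges of
$T$ and at most one other edge.
\end{proposition}

\begin{proof}
Let $Z=V(T)$. Then $d(Z)=6$, and $G-Z$ has no $2$-factor, since together with $T$
it would form a disconnected $2$-factor of $G$. Let $A,B,U$ be as in
Lemma~\ref{barrier}. The right-hand side of \eqref{eq-barrier} is two. If
$U=\emptyset$, then at most one edge outside $T$ has both ends in $A$ or both ends in
$B\cup Z$, and we are done.

Otherwise \eqref{eq-barrier} implies that $G[U]$ is connected, that $d(U)=4$, that
$e(U,A)$ is odd, and that $e(A)=e(B)=e(B,Z)=0$. The graph $G-U$ contains $T$, and so
Lemma~\ref{fourcut} divides $U$ into independent sets $U',U''$ such that the four
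edges leaving $U$ have an end in $U'$. If $e(U,A)=1$, we add $U'$ to $A$ and $U''$ to
$B$. If $e(U,A)=3$, we add $U'$ to $B$ and $U''$ to $A$. In both cases exactly one
edge outside $T$ now has both ends in $A$ or both ends in $B\cup Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
Suppose first that $G$ is drawn in the plane. Since $G$ is Hamiltonian, every face
is bounded by a circuit. Euler's formula gives $\sum_f(4-|f|)=8$, where the sum is
over all faces and $|f|$ is the length of $f$. So at least eight faces are
triangular. Let $T$ bound one of them. By Proposition~\ref{triangle} there is an edge
$e$ such that every triangle of $G$ contains $e$ or an edge of $T$. At most four
faces are incident with an edge of $T$, and at most two with $e$. Thus at most six
faces are triangular, a contradiction.

Suppose next that $G$ is claw-free. The four neighbors of any vertex span at least
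two edges, and so every vertex lies in at least two triangles. Let $T$ be a
triangle, and let $e$ be as above. Consider a vertex $v$ that is neither in $T$ nor
an end of $e$. In each triangle containing $v$, the edge opposite $v$ is $e$ or an
edge of $T$. As there are two such triangles, $v$ has at least two neighbors in
$T$. Only six edges leave $T$, and so there are at most three such vertices $v$.
Hence $G$ has at most eight vertices. By Theorem~\ref{main}, and because
$G\ne K_5$, it has exactly seven, and its complement is $2$-regular.

If the complement is the circuit $v_0v_1\cdots v_6$, then the circuits $v_0v_2v_4$
and $v_1v_5v_3v_6$ form a $2$-factor of $G$. Otherwise the complement consists of two
circuits $u_1u_2u_3$ and $v_1v_2v_3v_4$, and then $u_1v_1v_3$ and $u_2v_2u_3v_4$ form
a $2$-factor of $G$. In either case we have a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec-remarks}

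Let $G$ be a $2$-factor Hamiltonian $4$-regular graph of odd order. By
Lemma~\ref{parity} every number $a(D)$ is now odd, and counting frames gives only
\[
4h(G)=\sum_D2^{a(D)}\ge2\varepsilon(G).
\]
So $G$ has at least half as many $2$-factors as Eulerian orientations. This cannot
be improved, because $h(K_5)=12$ and $\varepsilon(K_5)=24$.

There is a further difference between the two parities. The proofs of
Propositions~\ref{compare} and~\ref{count} apply without change to graphs with
parallel edges. For odd order, on the other hand, parallel edges give infinitely many
non-bipartite examples. Indeed, double every edge of an odd circuit. A $2$-factor
takes two edges in total from any two consecutive parallel classes. As the number
of classes is odd, it takes one edge from each, and so it is a Hamilton circuit.
A proof of the conjecture for odd order must therefore make use of simplicity.

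Signs do give one more restriction on a counterexample.

\begin{proposition}
Let $G$ be a $2$-factor Hamiltonian $4$-regular graph, and let $C$ be a circuit of
$G$ whose length $\ell$ is divisible by four. Then $E(C)$ is contained in an edge cut
with fewer than $2\ell$ edges.
\end{proposition}

\begin{proof}
Let $(S,S')$ be the bipartition of $C$, and suppose that there is no such cut. Then
every cut of $G-E(C)$ that separates $S$ from $S'$ has at least $\ell$ edges. By
Menger's theorem $G-E(C)$ has $\ell$ edge-disjoint paths from $S'$ to $S$. Each
vertex of $C$ has degree two in $G-E(C)$, and hence is an end of exactly two of the
paths. Direct these paths from $S'$ to $S$, and the edges of $C$ from $S$ to $S'$. The
remaining edges form a graph with all degrees even, and so we can extend this to an
Eulerian orientation $D$.

The edges of $C$ form a component of $B(D)$. Choose two perfect matchings of $B(D)$
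that differ precisely on this component. The corresponding permutations of $V(G)$
differ by a cycle of even length $\ell/2$, and hence have opposite signs. But both
describe Hamilton circuits, a contradiction.
\end{proof}

\end{document}
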